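\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\TC}{\mathrm{TC}}
\newcommand{\cat}{\mathrm{cat}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\hd}{\mathrm{hd}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{Monotonicity of the Schwarz genus and Poincar\'e duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{Schwarz genus} $\g(\xi)$ of a fibration counts the open sets with partial sections that are needed to cover its base $B$. Suppose that $\xi$ maps to a fibration $\xi'$ with $(c-1)$-connected fibre, and that the map of fibres is a $(c+k)$-equivalence. Pave\v si\'c proved that $\g(\xi)\le\g(\xi')$ if $k>\dim B-(c+1)\g(\xi')$. We determine the optimal bound for $\g(\xi)-\g(\xi')$ for every $k$. We then prove a stronger bound, also optimal for every $k$, for restrictions to open subsets of closed manifolds and, under a codimension assumption, over Poincar\'e complexes. In these cases $k$ can be replaced by $2k$ in Pave\v si\'c's condition. It follows that removing a point from a closed manifold never increases its topological complexity, which answers a question of Pave\v si\'c. It also follows that $\TC(X^{(n)})\le\TC(X)+1$ for every connected non-contractible complex $X$, and that $\TC(X^{(n)})\le \TC(X)$ if $X$ is a Poincar\'e complex of formal dimension greater than $n$, other than an odd-dimensional homotopy sphere.
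\end{abstract}
\maketitle

%==========================================================
\section{Introduction}
%==========================================================

Background on the Lusternik--Schnirelmann category and on topological complexity can be found in \cite{CLOT} and \cite{Farber}. Both are instances of the genus of a fibration, introduced by Schwarz \cite{Schwarz}. To ease the comparison with \cite{Pav}, we do not normalize these invariants, so a point has $\cat=\TC=1$.

We want to know how much topological complexity can grow when a space is replaced by a skeleton, or by another subspace that approximates it. For the category, F\'elix, Halperin and Thomas \cite{FHT} proved that $\cat(X^{(n)})\le\cat(X)$ for connected non-contractible $X$ and $n\ge1$. Pave\v si\'c \cite{Pav} noted that the spheres rule out the same statement for $\TC$, and approached the problem through a general comparison theorem. Consider a morphism from a fibration $\xi\colon E\to B$ to a fibration $\xi'\colon E'\to B'$. Assume that the fibre of $\xi'$ is $(c-1)$-connected and that the map of fibres is a $(c+k)$-equivalence. By \cite[Theorem 2.8 and Corollary 2.9]{Pav}, the condition
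\begin{equation}\label{eq:old}
k>\dim B-(c+1)\,\g(\xi')
\end{equation}
implies $\g(\xi)\le\g(\xi')$, with equality if the morphism covers an identity map. In applications, \eqref{eq:old} requires the topological complexity to be large relative to the dimension. In particular, it was left as a question in \cite[Section 3.2]{Pav} whether there is a closed manifold $M$ with $\TC(M)<\TC(M-x)$ for a point $x\in M$.

Some estimates are known outside the range \eqref{eq:old}. Schwarz's work on the finite-dimensional genus (\cite[Proposition 19]{Schwarz}; see \cite{ADDD} for a recent account) gives $\g(\xi)-\g(\xi')\le\dim B/(c+k+1)$. Bounds of this additive shape were obtained for topological complexity by Farber, Grant, Lupton and Oprea \cite{FGLO}, and for towers of fibrations by Farber and Oprea \cite[Section 5]{FO}. For the category, Dranishnikov \cite{Dran} proved the finer inequality $2(\cat(X)-1)\le\dim X+\cat(u_X)-1$, where $u_X$ classifies the universal cover.

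We improve Pave\v si\'c's theorem in two steps, which form the two parts of Theorem \ref{thm:main}. The first needs no further hypothesis: if $\g(\xi)>\g(\xi')$, then
\begin{equation}\label{eq:general}
\g(\xi)-\g(\xi')\le\frac{\dim B-(c+1)(\g(\xi')-1)}{c+k+1}.
\end{equation}
Condition \eqref{eq:old} says exactly that the right-hand side is less than $1$, and Dranishnikov's inequality is an instance of the case $c=0$, $k=1$. The bound \eqref{eq:general} is optimal, so a larger range of monotonicity requires information beyond the dimension of $B$ and the connectivity of the fibres.

The second and principal step draws this information from Poincar\'e duality. It applies when $\xi$ arises from $\xi'$ by restricting a map to an open subset of a closed PL manifold. It also applies when $B'$ is a Poincar\'e complex in which $E'$ has large enough codimension. In both cases, if $\g(\xi')\ge2$, one may subtract $k$ from the numerator in \eqref{eq:general}, and the resulting bound is again optimal. In particular, $\g(\xi)\le\g(\xi')$ as soon as
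\begin{equation}\label{eq:new}
2k>\dim B-(c+1)\,\g(\xi').
\end{equation}
The first step rests on Ostrand's covers of high multiplicity, whose use for such estimates is due to Dranishnikov. For the second we combine the stable Euler class with duality, following the scheme of Klein and Williams \cite{KW}.

Section 2 contains the proof of the theorem and the examples showing its sharpness. Section 3 applies it to complexes, to manifolds and to the category. There we answer Pave\v si\'c's question in the negative (Corollary \ref{cor:puncture}), and prove the analogue for $\TC$ of the F\'elix--Halperin--Thomas theorem for Poincar\'e complexes (Corollary \ref{cor:PDskeleta}).

Base spaces are path-connected and of CW homotopy type, and $\dim B$ is the least dimension of a CW-complex homotopy equivalent to $B$. We write $\hd(Z)$ for the supremum of the degrees in which $Z$ has non-zero homology with some local coefficients. A Poincar\'e complex is a connected space of the homotopy type of a finite complex that satisfies Poincar\'e duality with local coefficients. It need not be orientable, and every closed connected topological manifold is an example.

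%==========================================================
\section{Comparison of genera}
%==========================================================

A \emph{morphism} $(f,\bar f)\colon(E,\xi,B)\to(E',\xi',B')$ of Hurewicz fibrations consists of maps $f\colon E\to E'$ and $\bar f\colon B\to B'$ with $\xi'f=\bar f\xi$. It induces a map of fibres $\tilde f\colon F\to F'$. The \emph{genus} $\g(\xi)$ is the least number of open sets that cover $B$ and admit partial sections of $\xi$. By \cite[Theorem 3]{Schwarz}, $\g(\xi)\le m$ if the $m$-fold fibrewise join $\ast^m_BE\to B$ has a section. For $n\ge0$, a map is an \emph{$n$-equivalence} if all its homotopy fibres are $(n-1)$-connected, where $(-1)$-connected means non-empty.

Until Theorem \ref{thm:main} we fix a morphism $(f,\bar f)$ with $\dim B$ finite, and integers $c,k\ge0$ such that $F'$ is $(c-1)$-connected and $\tilde f$ is a $(c+k)$-equivalence. We also fix integers $m\ge g\ge\g(\xi')$, and put
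$$a=c+1,\qquad b=c+k+1,\qquad \rho=(g-1)a+(m-g+1)b.$$
Let $\bar\xi\colon\bar E\to B$ be the pullback of $\xi'$, and let $h\colon E\to\bar E$ be induced by $f$. Then $h$ is a $(b-1)$-equivalence, while $\xi$ and $\bar\xi$ are $(a-1)$-equivalences. From now on, fibre products and fibrewise joins are understood in the homotopy invariant sense.

\begin{lemma}\label{lem:cover}
There are open sets $U_1,\ldots,U_m\subseteq B'$ with partial sections $\gamma_i\colon U_i\to E'$ of $\xi'$, such that each point of $B'$ lies outside at most $g-1$ of the $U_i$.
\end{lemma}
\begin{proof}
The assertion is invariant under pullback along homotopy equivalences, so we may assume that $B'$ is a CW-complex. Start with a cover by $g$ open sets that have partial sections. By the Ostrand extension theorem (\cite{Ostrand}; we use the form stated in \cite[Section 3]{FGLO}), an open cover of a normal space by $g$ sets extends to a family of $m$ open sets, any $g$ of which form a cover, and each new set is a disjoint union of open subsets of the original ones. The new sets therefore have partial sections too.
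\end{proof}

We use these sets to construct a highly connected space over $B$ that maps to $\ast^m_BE$. Let $\Lambda$ be the poset of subsets $S\subseteq\{1,\ldots,m\}$ with $|S|\le g-1$, including the empty set. For $S\in\Lambda$ put
$$U_S=\bigcap_{i\notin S}U_i,\qquad V_S=B\times_{B'}U_S,$$
and denote the natural maps by $u_S\colon U_S\to B'$ and $v_S\colon V_S\to B$. We stress that $V_S$ is a homotopy pullback, even when $\bar f$ is an inclusion.

The sets $U_S$ increase with $S$. For $x\in B'$ the poset $\{S\in\Lambda\mid x\in U_S\}$ is contractible, since it has the least element $\{i\mid x\notin U_i\}$. By \cite[Theorem A.3.1]{Lurie}, a diagram of open subsets with this property has the whole space as its homotopy colimit. As homotopy colimits commute with base change, we get
\begin{equation}\label{eq:colim}
\hocolim_{S\in\Lambda}U_S\simeq B',\qquad\hocolim_{S\in\Lambda}V_S\simeq B.
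\end{equation}

For $i\notin S$, the section $\gamma_i$ induces a map $\bar\gamma_i\colon V_S\to\bar E$ over $B$. Using this map, define spaces over $V_S$ by
$$E_{i,S}=\begin{cases}V_S\times_{\bar E}E,&i\notin S,\\ V_S\times_BE,&i\in S,\end{cases}
\qquad\quad
\bar E_{i,S}=\begin{cases}V_S\times_{\bar E}\bar E=V_S,&i\notin S,\\ V_S\times_B\bar E,&i\in S.\end{cases}$$
For each $i$ these are diagrams indexed by $\Lambda$: when $i$ enters $S$, we use the natural map from the fibre product over $\bar E$ to the one over $B$. The map $h$ induces $(b-1)$-equivalences $E_{i,S}\to\bar E_{i,S}$, natural in $S$. Finally, let
$$P_S=E_{1,S}\ast_{V_S}\cdots\ast_{V_S}E_{m,S},\qquad P=\hocolim_{S\in\Lambda}P_S.$$

\begin{proposition}\label{prop:P}
The projection $P\to B$ is a $(\rho-1)$-equivalence. If it has a homotopy section, then $\g(\xi)\le m$.
\end{proposition}
\begin{proof}
The homotopy fibres of $E_{i,S}\to V_S$ are $(a-2)$-connected if $i\in S$, and $(b-2)$-connected otherwise. The join of a $(p-2)$-connected and a $(q-2)$-connected space is $(p+q-2)$-connected. Since $|S|a+(m-|S|)b\ge\rho$, each map $P_S\to V_S$ is a $(\rho-1)$-equivalence. Homotopy colimits preserve $(\rho-1)$-equivalences, so the first claim follows from \eqref{eq:colim}.

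The projections $E_{i,S}\to E$ induce a map $P\to\ast^m_BE$ over $B$. A homotopy section of $P$ thus gives a homotopy section, and hence a section, of the fibration $\ast^m_BE\to B$.
\end{proof}

This suffices when $\dim B<\rho$. To gain $k$ further dimensions we study the stable obstruction to a section of $P$, and we first recall the necessary language (see \cite{ABG,MS}).

A \emph{local system} $\cQ$ on a space $Z$ will mean a parametrized spectrum, that is, a functor from the fundamental $\infty$-groupoid of $Z$ to spectra. Its homotopy colimit is the homology spectrum $H(Z;\cQ)$, and its homotopy limit is the spectrum of sections $\Gamma(Z;\cQ)$. Smash products are formed fibrewise, and $\Sph$ is the constant sphere spectrum. For $p\colon Y\to Z$, the pullback functor $p^*$ has a left adjoint $p_!$, which takes homology along the homotopy fibres. It commutes with base change and satisfies the projection formula $p_!(\cT\wedge p^*\cQ)\simeq p_!\cT\wedge\cQ$. We often omit $p^*$ from the notation.

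We call $\cQ$ \emph{$n$-connective} if its fibres have no homotopy below degree $n$. This property is preserved by $p_!$, by homotopy colimits and by extensions, and connectivities add under smash products. By obstruction theory,
\begin{equation}\label{eq:vanish}
\pi_0\Gamma(Z;\cQ)=0\quad\text{if $\cQ$ is $n$-connective and $\dim Z<n$.}
\end{equation}

For $p\colon Y\to Z$, let $\Theta_Z(Y)$ be the cofibre of the counit $p_!\Sph\to\Sph$. Its fibres are the suspension spectra of the unreduced suspensions of the homotopy fibres of $p$. The map $e(Y)\colon\Sph\to\Theta_Z(Y)$, viewed as an element of $\pi_0\Gamma(Z;\Theta_Z(Y))$, is the \emph{stable Euler class}. It is natural for maps over $Z$ and for base change. The definition has three further consequences.
\begin{itemize}
\item[(E1)] If a map $Y\to Y'$ over $Z$ is an $(n-1)$-equivalence, then the fibre of $\Theta_Z(Y)\to\Theta_Z(Y')$ is $n$-connective. Moreover, $\Theta_Z(Z)=0$.
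\item[(E2)] $\Theta_Z(Y\ast_ZY')\simeq\Theta_Z(Y)\wedge\Theta_Z(Y')$, and the inclusion of $Y$ in the join induces $1\wedge e(Y')$.
\item[(E3)] If $Y\to Z$ is the homotopy colimit of maps $Y_S\to Z_S$, and $z_S\colon Z_S\to Z$ are the structure maps, then $\Theta_Z(Y)\simeq\hocolim_S z_{S!}\Theta_{Z_S}(Y_S)$.
\end{itemize}
In the metastable range the Euler class is the only obstruction to a section. We use this classical fact in the following form.

\begin{theorem}[{\cite[Corollary 3.4]{KW}}]\label{thm:KW}
Let $Y\to B$ be an $(r+1)$-equivalence, $r\ge1$. If $\dim B\le2r+1$ and $e(Y)=0$, then $Y\to B$ has a homotopy section.
\end{theorem}

We now isolate the property that will make $e(P)$ vanish. Put $\cF=\Theta_{\bar E}(E)$. By (E1) this is a $b$-connective local system on $\bar E$. For a local system $\cT$ on $E'$ consider the composite
$$\omega_\cT\colon\pi_0\Gamma(B';\xi'_!\cT)\xrightarrow{\ \bar f^*\ }\pi_0\Gamma(B;\bar\xi_!\cT)\longrightarrow\pi_0\Gamma(B;\bar\xi_!(\cT\wedge\cF)),$$
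where the second map is induced by the Euler class $\Sph\to\cF$. We say that the morphism $(f,\bar f)$ \emph{restricts cycles} if $\omega_\cT=0$ for every $\cT$. In view of the cofibre sequence $h_!h^*\cT\to\cT\to\cT\wedge\cF$, this means that every element in the image of $\bar f^*$ comes from $\pi_0\Gamma(B;\xi_!f^*\cT)$.

There are two situations in which duality yields this property.
\begin{itemize}
\item[(P)] $B'$ is a Poincar\'e complex of formal dimension $N$, and
$$\hd(E')+\dim B\le N+c+k.$$
\item[(M)] $B'$ is a closed PL (for example, smooth) manifold and $B\subseteq B'$ is open. For some map $w'\colon A'\to B'$, the fibrations $\xi'$ and $\xi$ are the fibrational substitutes of $w'$ and of its restriction $w\colon A=w'^{-1}(B)\to B$, and the morphism is induced by the inclusions.
\end{itemize}

\begin{lemma}\label{lem:PD}
A morphism that satisfies {\rm(P)} restricts cycles.
\end{lemma}
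\begin{proof}
By \cite[Theorems A and D]{Klein}, there is a local system $\cD$ on $B'$ with fibre $\Sigma^{-N}\Sph$ such that $\Gamma(B';\cQ)\simeq H(B';\cD\wedge\cQ)$ for every $\cQ$. Hence
$$\Gamma(B';\xi'_!\cT)\simeq H(E';\cD\wedge\cT)$$
for every local system $\cT$ on $E'$. Put $q=N-\hd(E')$, and consider the fibrewise Postnikov cofibre sequence $\cT_{\ge q}\to\cT\to\cT_{<q}$.

In the Atiyah--Hirzebruch spectral sequence, the terms that contribute to $\pi_0H(E';\cD\wedge\cT_{<q})$ are the groups $H_i(E';\pi_{-i}(\cD\wedge\cT_{<q}))$. For $i\le\hd(E')$ the coefficients vanish, because $N-i\ge q$. For $i>\hd(E')$ the homology vanishes. Thus $\pi_0\Gamma(B';\xi'_!\cT_{<q})=0$, and
$$\pi_0\Gamma(B';\xi'_!\cT_{\ge q})\longrightarrow\pi_0\Gamma(B';\xi'_!\cT)$$
is onto. Since $\omega_\cT$ is natural in $\cT$, we may therefore assume that $\cT$ is $q$-connective. Then $\bar\xi_!(\cT\wedge\cF)$ is $(q+b)$-connective, and (P) says that $\dim B<q+b$. By \eqref{eq:vanish}, the target of $\omega_\cT$ is zero.
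\end{proof}

\begin{lemma}\label{lem:open}
A morphism that satisfies {\rm(M)} restricts cycles.
\end{lemma}
\begin{proof}
We need the local description of duality (cf.\ \cite[2.4]{WW}). Let $\cD$ be the inverse, under smash product, of the local system of spheres $x\mapsto H(B',B'-x;\Sph)$. If $\cQ$ is a local system on an open set $V\subseteq B'$, excision identifies the local system $x\mapsto H(V,V-x;\cD\wedge\cQ)$ with $\cQ$. For compact $C\subseteq V$, the inclusions $(V,V-C)\subseteq(V,V-x)$, $x\in C$, therefore define a map
$$H(V,V-C;\cD\wedge\cQ)\longrightarrow\Gamma(C;\cQ),$$
natural in $V$, $C$ and $\cQ$. For $V=B'$ it is an equivalence when $C$ is a simplex of a triangulation. By Mayer--Vietoris induction it is an equivalence for $C=B'$.

Regard $\cT$ as a local system on $A'\simeq E'$. Let $C\subseteq B$ be compact and put $A_C=w^{-1}(C)$. Pushing forward along $w'$ or $w$, and then applying the duality map, gives a commutative diagram
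$$\xymatrix{
H(A')\ar[r]\ar[d]_\simeq & H(A',A'-A_C)\ar[d] & H(A,A-A_C)\ar[l]_-\simeq\ar[d]\\
\Gamma(B';w'_!\cT)\ar[r] & \Gamma(C;w'_!\cT) & \Gamma(C;w_!(\cT|_A))\ar[l]
}$$
in which the top row has coefficients in $\cD\wedge\cT$. The upper right arrow is an equivalence by excision, as $A$ and $A'-A_C$ form an open cover of $A'$.

The diagram is natural in $C$, so we may take its homotopy limit over all compact $C\subseteq B$. The singular complex of $B$ is the directed union of those of the sets $C$, so this replaces $C$ by $B$ in the bottom row. The two marked equivalences then show that $\Gamma(B';w'_!\cT)\to\Gamma(B;w'_!\cT)$ factors through $\Gamma(B;w_!(\cT|_A))=\Gamma(B;\xi_!f^*\cT)$.
\end{proof}

The next proposition is the core of the argument. Its proof splits $e(P)$ into pieces indexed by the maximal elements of $\Lambda$, and shows that each piece is the image of a value of some $\omega_\cT$.

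\begin{proposition}\label{prop:euler}
Assume that $(f,\bar f)$ restricts cycles, that $g\ge2$, and that $\dim B<\rho+k$. Then $e(P)=0$.
\end{proposition}
\begin{proof}
Write $\Theta_{i,S}=\Theta_{V_S}(E_{i,S})$ and $\bar\Theta_{i,S}=\Theta_{V_S}(\bar E_{i,S})$. By (E1), both are $a$-connective, and the fibre of $\Theta_{i,S}\to\bar\Theta_{i,S}$ is $b$-connective. If $i\notin S$, then $\bar\Theta_{i,S}=0$ and $\Theta_{i,S}=\bar\gamma_i^*\cF$ is $b$-connective.

\emph{Step 1: the pieces.} Let $R\in\Lambda$ have $g-1$ elements. Define $P^R_S$ by replacing $E_{i,S}$ with $\bar E_{i,S}$ in the join $P_S$, for all $i\in R$. Let $G^R_S$ be the join over $V_S$ of the spaces $\bar E_{i,S}$ with $i\in R$ alone. Taking homotopy colimits over $S$, we obtain maps over $B$
$$P\longrightarrow P^R\longleftarrow G^R.$$
If $S\ne R$, there is an index $i\in R-S$, so (E2) gives $\Theta_{V_S}(P^R_S)=\Theta_{V_S}(G^R_S)=0$. A diagram on $\Lambda$ that vanishes away from a maximal element is the left Kan extension of its value there, and so its homotopy colimit is that value. By (E3),
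\begin{equation}\label{eq:pieces}
\Theta_B(G^R)\simeq v_{R!}\Big(\bigwedge_{i\in R}\bar\Theta_{i,R}\Big),\qquad
\Theta_B(P^R)\simeq v_{R!}\Big(\bigwedge_{i\in R}\bar\Theta_{i,R}\wedge\bigwedge_{i\notin R}\Theta_{i,R}\Big).
\end{equation}

\emph{Step 2: the classes $e(P^R)$ detect $e(P)$.} By (E3), the map
\begin{equation}\label{eq:detect}
\Theta_B(P)\longrightarrow\bigoplus_{|R|=g-1}\Theta_B(P^R)
\end{equation}
is obtained by applying $v_{S!}$ to the maps $\theta_S\colon\Theta_{V_S}(P_S)\to\bigoplus_R\Theta_{V_S}(P^R_S)$ and taking the homotopy colimit over $S$. Note that
$$\rho+k=(g-2)a+(m-g+2)b.$$
If $|S|\le g-2$, the target of $\theta_S$ is zero and its source is $(\rho+k)$-connective. If $|S|=g-1$, only the summand $R=S$ remains, and $\theta_S$ is a composite of $g-1$ maps, each of which replaces one factor $\Theta_{i,S}$, $i\in S$, by $\bar\Theta_{i,S}$. The fibre of such a map is a smash product of $g-2$ factors that are $a$-connective and $m-g+2$ factors that are $b$-connective.

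In both cases the fibre of $\theta_S$ is $(\rho+k)$-connective, hence so is the fibre of \eqref{eq:detect}. By \eqref{eq:vanish}, the map \eqref{eq:detect} is injective on $\pi_0\Gamma(B;-)$. It sends $e(P)$ to the family of the classes $e(P^R)$.

\emph{Step 3: each $e(P^R)$ vanishes.} The construction of $G^R$ does not involve $E$. It can be carried out over $B'$, with $U_S$ and $E'$ in place of $V_S$ and $\bar E$. This gives a space $G'$ over $B'$ whose pullback to $B$ is $G^R$. As in Step 1,
$$\Theta_{B'}(G')\simeq u_{R!}\cL,\qquad\text{where }\cL=u_R^*\,\Theta_{B'}(E')^{\wedge(g-1)},$$
and this equivalence pulls back to the first one in \eqref{eq:pieces}.

Since $m\ge g$, we can choose $j\notin R$. Then $u_R=\xi'\gamma_j$ on $U_R$. With $\cT=(\gamma_j|_{U_R})_!\cL$ we have $\Theta_{B'}(G')\simeq\xi'_!\cT$, so that
$$e(G')\in\pi_0\Gamma(B';\xi'_!\cT),\qquad e(G^R)=\bar f^*e(G')\in\pi_0\Gamma(B;\bar\xi_!\cT).$$
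By (E2), the map $\Theta_B(G^R)\to\Theta_B(P^R)$ is given in \eqref{eq:pieces} by smashing with the Euler classes $\Sph\to\Theta_{i,R}=\bar\gamma_i^*\cF$, $i\notin R$. Taking $i=j$ first, we see that it factors through
$$v_{R!}\cL\longrightarrow v_{R!}(\cL\wedge\bar\gamma_j^*\cF).$$
Since $v_R=\bar\xi\bar\gamma_j$, base change and the projection formula identify this map with $\bar\xi_!\cT\to\bar\xi_!(\cT\wedge\cF)$. It therefore sends $e(G^R)$ to $\omega_\cT(e(G'))=0$. As $e(P^R)$ is the image of $e(G^R)$, it is zero.
\end{proof}

We can now state and prove our main result.

\begin{theorem}\label{thm:main}
Let $(f,\bar f)\colon(E,\xi,B)\to(E',\xi',B')$ be a morphism of fibrations. Assume that $F'$ is $(c-1)$-connected and that $\tilde f$ is a $(c+k)$-equivalence, where $c,k\ge0$. Let $m\ge g\ge\g(\xi')$ be integers.
\begin{itemize}
\item[(1)] If $\dim B<(g-1)(c+1)+(m-g+1)(c+k+1)$, then $\g(\xi)\le m$.
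\item[(2)] Suppose that $g\ge2$ and that the morphism satisfies {\rm(P)} or {\rm(M)}. If
$$\dim B<(g-2)(c+1)+(m-g+2)(c+k+1),$$
then $\g(\xi)\le m$.
\end{itemize}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:P} it suffices to find a homotopy section of the $(\rho-1)$-equivalence $P\to B$. In (1) we have $\dim B\le\rho-1$, so one exists by obstruction theory.

In (2) we have $\dim B\le\rho+k-1$, and by (1) we may assume $k\ge1$. Lemmas \ref{lem:PD} and \ref{lem:open} and Proposition \ref{prop:euler} show that $e(P)=0$. From $m\ge g\ge2$ we get $\rho\ge a+b\ge k+2$. Hence $\rho\ge3$ and $\dim B\le2\rho-3$, and Theorem \ref{thm:KW} applies with $r=\rho-2$.
\end{proof}

For $m=g=\g(\xi')$, the inequality in (1) is Pave\v si\'c's condition \eqref{eq:old}, and the inequality in (2) is \eqref{eq:new}. The other values of $m$ bound the failure of monotonicity.

\begin{corollary}\label{cor:defect}
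For a morphism as in Theorem \ref{thm:main}, suppose that $\dim B$ is finite and $\g(\xi)>\g(\xi')$. Then \eqref{eq:general} holds. If in addition $\g(\xi')\ge2$ and the morphism satisfies {\rm(P)} or {\rm(M)}, then
$$\g(\xi)-\g(\xi')\le\frac{\dim B-(c+1)(\g(\xi')-1)-k}{c+k+1}.$$
\end{corollary}
\begin{proof}
Part (1) with large $m$ shows that $\g(\xi)$ is finite. For $g=\g(\xi')$ and $m=\g(\xi)-1$ the conclusion of the theorem fails, hence so does the relevant inequality for $\dim B$. Rearranging gives the claims.
\end{proof}

Neither part of the theorem can be improved, for any value of the parameters.

\begin{proposition}\label{prop:sharp}
Let $c,k\ge0$ and $m\ge g\ge1$, and put $a=c+1$, $b=c+k+1$. There are morphisms as in Theorem \ref{thm:main}, with $\g(\xi')=g$ and $\g(\xi)=m+1$, of each of the following kinds:
\begin{itemize}
\item[(1)] $\bar f$ is an identity map and $\dim B=(g-1)a+(m-g+1)b$;
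\item[(2)] if $g\ge2$, both {\rm(P)} and {\rm(M)} hold and $\dim B=(g-2)a+(m-g+2)b$.
\end{itemize}
\end{proposition}
\begin{proof}
The genus of a based path fibration is the category of its base, and a product of $j$ spheres of positive dimension has category $j+1$.

For (1), let $K=(S^a)^{g-1}$, $L=(S^b)^{m-g+1}$ and $B=B'=K\times L$. Let $\xi$ be the path fibration of $B$, and $\xi'$ the pullback of the path fibration of $K$. The projection $\Omega K\times\Omega L\to\Omega K$ is a $(b-1)$-equivalence with $(a-2)$-connected target, and the genera are as stated.

For (2), let $K=(S^a)^{g-2}$ and $L=(S^b)^{m-g+2}$. Embed $L$ in a sphere $S^l$ with $l>\dim L$, and let $W$ be an open tubular neighbourhood. Take $B'=K\times S^l$ and $B=K\times W$, and let $A'$ be a point of $B$. Then (M) and (P) hold, and $\xi,\xi'$ are the path fibrations. The inclusion $B\to B'$ is a $b$-equivalence with $(a-1)$-connected target, so the fibres have the required properties. Finally, $\cat(B')=g$ and $\cat(B)=m+1$.
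\end{proof}

%==========================================================
\section{Applications}
%==========================================================

In this section $X$ is a $(c-1)$-connected space and $\varphi\colon Y\to X$ is an $n$-equivalence, where $n\ge c\ge1$ and $\dim Y$ is finite. The map $\varphi$ induces morphisms of the free and of the based path fibrations. In both cases the map of fibres is $\Omega\varphi$, an $(n-1)$-equivalence with $(c-2)$-connected target. We can thus use Theorem \ref{thm:main} with $(c-1,n-c)$ in place of $(c,k)$, that is, with $a=c$ and $b=n$.

For lower bounds we use the zero-divisors $\bar x=x\times1-1\times x$ of cohomology classes $x$. A non-zero product of $j$ of them forces $\TC\ge j+1$ (see \cite{Farber}).

%----------------------------------------------------------
\subsection{Topological complexity of complexes}
%----------------------------------------------------------

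Applied to the free path fibrations over $Y\times Y$ and $X\times X$, Corollary \ref{cor:defect} reads as follows.

\begin{theorem}\label{thm:TC}
If $\TC(Y)>\TC(X)$, then
$$\TC(Y)-\TC(X)\le\frac{2\dim Y-c\,(\TC(X)-1)}{n}.$$
\end{theorem}

\begin{corollary}\label{cor:plusone}
If $X$ is a connected non-contractible CW-complex, then $\TC(X^{(n)})\le\TC(X)+1$ for every $n\ge1$.
\end{corollary}
\begin{proof}
Take $Y=X^{(n)}$ and $c=1$. Since $\TC(X)\ge2$, the fraction is less than $2$.
\end{proof}

For $n<\TC(X)-1$ there is no increase at all, as in \cite[Corollary 3.2]{Pav}. For every other pair of values $n\ge1$ and $\TC(X)\ge2$ the increase does occur. Indeed, let $n\ge p\ge1$, and let $X=T^p\vee D^{n+1}$ be the wedge of a torus and a disc, with $X^{(n)}=T^p\vee S^n$. Then $\TC(X)=p+1$. Let $x_1,\ldots,x_p$ and $y$ be the cohomology generators of the torus and the sphere. The product $\bar x_1\cdots\bar x_p\bar y$ is non-zero on $T^p\times S^n\subset X^{(n)}\times X^{(n)}$, so $\TC(X^{(n)})=p+2$.

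%----------------------------------------------------------
\subsection{Topological complexity of manifolds}
%----------------------------------------------------------

With duality, the numerical condition for monotonicity depends on $\dim Y$ and $n$ only through their difference.

\begin{theorem}\label{thm:TCman}
Assume one of the following:
\begin{itemize}
\item[(a)] $X$ is a Poincar\'e complex of formal dimension $N$, and $2\dim Y<N+n$;
\item[(b)] $X$ is a closed PL manifold, and $\varphi$ is the inclusion of an open subset.
\end{itemize}
If $m\ge g\ge\max\{\TC(X),2\}$ and
$$2(\dim Y-n)<c\,(g-2)+n\,(m-g),$$
then $\TC(Y)\le m$.
\end{theorem}
\begin{proof}
In case (a), $X\times X$ is a Poincar\'e complex of formal dimension $2N$, and $\hd(X^I)=\hd(X)=N$. Condition (P) follows from $N+2\dim Y\le2N+n-1$. In case (b), the diagonal of $X$ restricts over $Y\times Y$ to the diagonal of $Y$, so (M) holds. The displayed inequality gives $\dim(Y\times Y)<(g-2)c+(m-g+2)n$, and Theorem \ref{thm:main}(2) applies.
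\end{proof}

Taking $c=1$ and $m=g=\max\{\TC(X),3\}$ in case (a), we find that for a Poincar\'e complex $X$ of formal dimension $N$,
\begin{equation}\label{eq:max}
\TC(Y)\le\max\{\TC(X),3\}\qquad\text{whenever }\dim Y\le n<N.
\end{equation}
Grant, Lupton and Oprea \cite{GLO} proved that a finite complex with $\TC=2$ is homotopy equivalent to an odd-dimensional sphere. Hence \eqref{eq:max} yields the following.

\begin{corollary}\label{cor:PDskeleta}
Let $X$ be a CW-complex which is a Poincar\'e complex of formal dimension $N$, and which is not homotopy equivalent to an odd-dimensional sphere. Then $\TC(X^{(n)})\le\TC(X)$ for all $1\le n<N$.
\end{corollary}

The cell structure is arbitrary here. Both restrictions are needed: the sphere $S^{2j}$ is a skeleton of $S^{2j+1}$, and the complexes $T^N\vee D^{n+1}$ above are counterexamples for every $n\ge N$.

We now answer the question of \cite{Pav}.

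\begin{corollary}\label{cor:puncture}
If $M$ is a closed connected topological manifold of positive dimension and $x\in M$, then $\TC(M-x)\le\TC(M)$.
\end{corollary}
\begin{proof}
If $M$ is a homotopy sphere, then $M-x$ is contractible. Otherwise $M$ has dimension $N\ge2$, and $\TC(M)\ge3$ by \cite{GLO}. Up to homotopy, $M$ is obtained from $M-x$ by attaching an $N$-cell, so the inclusion is an $(N-1)$-equivalence.

Moreover, $M-x$ has the homotopy type of a complex of dimension at most $N-1$. For $N\le3$ this is seen from a triangulation. For $N\ge4$ it follows from \cite[Theorem E]{Wall}, since the cohomology of $M-x$ with any local coefficients vanishes in degrees $\ge N$. Now apply \eqref{eq:max} with $n=N-1$.
\end{proof}

Larger subsets can be removed as well.

\begin{corollary}\label{cor:complement}
Let $M$ be a $(c-1)$-connected closed PL $N$-manifold, and let $L\subset M$ be a non-empty compact subpolyhedron of geometric dimension $l\le N-c-1$. If $2l<c\,(\TC(M)-2)$, then $\TC(M-L)\le\TC(M)$.
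\end{corollary}
\begin{proof}
By general position, $M-L\to M$ is an $(N-l-1)$-equivalence. The open connected PL manifold $M-L$ has the homotopy type of a complex of dimension at most $N-1$. Apply Theorem \ref{thm:TCman}(b) with $m=g=\TC(M)$.
\end{proof}

From the same data, \eqref{eq:old} gives the conclusion only if $N+l-1<c\,(\TC(M)-1)$. The strict inequality in Corollary \ref{cor:complement} cannot be relaxed. To see this, let $l\ge1$, $N=2l+1$ and $M=T^N$, so that $c=1$ and $2l=\TC(M)-2$. Let $L=S^l\sqcup S^l$ be a Hopf link in a ball of $M$. Then $M-L$ is the connected sum of $M$ and $S^N-L\cong S^l\times S^l\times\mathbb R$, so
$$M-L\simeq(T^N-x)\vee(S^l\times S^l).$$
The two wedge summands have cup-lengths $N-1$ and $2$. The product of the corresponding $N+1$ zero-divisors is non-zero on the product of the summands. Hence $\TC(M-L)\ge N+2>\TC(M)$.

%----------------------------------------------------------
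\subsection{Category}
%----------------------------------------------------------

For an arbitrary $X$, \cite[Theorem 3.6]{Pav} gives $\cat(Y)\le\cat(X)$ if $\dim Y<n+c\,(\cat(X)-1)$. Duality adds $n-c$ to this bound.

\begin{theorem}
Let $X$ be a Poincar\'e complex of formal dimension $N\ge1$. If $\dim Y<N+n$ and $\dim Y<2n+c\,(\cat(X)-2)$, then $\cat(Y)\le\cat(X)$.
\end{theorem}
\begin{proof}
The based path space of $X$ is contractible, so the first inequality is (P). Since $\cat(X)\ge2$, we may apply Theorem \ref{thm:main}(2) with $m=g=\cat(X)$.
\end{proof}

The first inequality is automatic for subcomplexes of a triangulated $N$-manifold. Neither inequality can be weakened. For the second, this is Proposition \ref{prop:sharp}(2). For the first, let $X$ be a product of spheres and let $\varphi$ be the projection $X\times S^n\to X$, with $n>N$.

\begin{thebibliography}{99}

\bibitem{ABG} M. Ando, A. J. Blumberg, D. Gepner, \emph{Parametrized spectra, multiplicative Thom spectra and the twisted Umkehr map}, Geom. Topol. 22 (2018), 3761--3825.

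\bibitem{ADDD} R. S. Arora, S. Datta, N. Daundkar, G. C. Dutta, \emph{On the $m$-dimensional sectional category and induced invariants}, arXiv:2601.05334.

\bibitem{CLOT} O. Cornea, G. Lupton, J. Oprea, D. Tanr\'e, \emph{Lusternik--Schnirelmann category}, Math. Surveys Monogr. 103, Amer. Math. Soc., 2003.

\bibitem{Dran} A. Dranishnikov, \emph{An upper bound on the LS category in presence of the fundamental group}, Algebr. Geom. Topol. 19 (2019); arXiv:1806.04475.

\bibitem{Farber} M. Farber, \emph{Invitation to topological robotics}, European Math. Soc., 2008.

\bibitem{FGLO} M. Farber, M. Grant, G. Lupton, J. Oprea, \emph{An upper bound for topological complexity}, Topology Appl. 255 (2019); arXiv:1807.03994.

\bibitem{FO} M. Farber, J. Oprea, \emph{Sequential parametrized topological complexity and related invariants}, arXiv:2209.01990.

\bibitem{FHT} Y. F\'elix, S. Halperin, J.-C. Thomas, \emph{Lusternik--Schnirelmann category of skeleta}, Topology Appl. 125 (2002), 357--361.

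\bibitem{GLO} M. Grant, G. Lupton, J. Oprea, \emph{Spaces of topological complexity one}, Homology Homotopy Appl. 15 (2013); arXiv:1207.4725.

\bibitem{Klein} J. R. Klein, \emph{The dualizing spectrum of a topological group}, Math. Ann. 319 (2001), 421--456.

\bibitem{KW} J. R. Klein, E. B. Williams, \emph{Homotopical intersection theory, I}, Geom. Topol. 11 (2007); arXiv:math/0512479.

\bibitem{Lurie} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem{MS} J. P. May, J. Sigurdsson, \emph{Parametrized homotopy theory}, Math. Surveys Monogr. 132, Amer. Math. Soc., 2006.

\bibitem{Ostrand} P. A. Ostrand, \emph{Dimension of metric spaces and Hilbert's problem 13}, Bull. Amer. Math. Soc. 71 (1965), 619--622.

\bibitem{Pav} P. Pave\v si\'c, \emph{Monotonicity of the Schwarz genus}, Proc. Amer. Math. Soc. 148 (2020); numbering as in arXiv:1901.00652.

\bibitem{Schwarz} A. S. Schwarz, \emph{The genus of a fiber space}, Amer. Math. Soc. Transl. (2) 55 (1966), 49--140.

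\bibitem{Wall} C. T. C. Wall, \emph{Finiteness conditions for CW-complexes}, Ann. of Math. 81 (1965), 56--69.

\bibitem{WW} M. Weiss, B. Williams, \emph{Automorphisms of manifolds and algebraic K-theory: I}, K-Theory 1 (1988), 575--626.

\end{thebibliography}

\end{document}
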